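\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}

\begin{document}
\title{An exact zero forcing game for inertia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $Z_q$-forcing game of Butler, Grout and Hall bounds the nullity of a matrix which is described by a graph and has $q$ negative eigenvalues. The bound can be arbitrarily far from the truth, even for trees and even when loops are taken into account.

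We put signs on the edges and add one move, which creates a new black vertex. The resulting bound is never worse than the old one. When the new move may be used often enough, the bound is exact for every graph and every $q$, both for real symmetric and for Hermitian matrices, and a variant of the game determines the whole inertia set. Quadratically many uses are enough for graphs of treewidth at most two, and in the real case for graphs of treewidth at most three.
\end{abstract}

\section{Introduction}
Let $G$ be a graph on a set $V$ of $n$ vertices, and let $\F$ be $\R$ or $\C$. We write ${\cal S}(G)$ for the Hermitian matrices over $\F$ whose nonzero off-diagonal entries sit exactly at the edges of $G$. The inertia set ${\cal I}(G)$ consists of the pairs $(p,q)$ for which some matrix in ${\cal S}(G)$ has $p$ positive and $q$ negative eigenvalues. We write $M_q(G)$ for the largest nullity of a matrix in ${\cal S}(G)$ with at most $q$ negative eigenvalues. The cases $q=n$ and $q=0$ are the minimum rank problem and its semidefinite version.

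Zero forcing gives combinatorial upper bounds in these two cases \cite{AIM,AIM2}. Butler, Grout and Hall \cite{BGH} found a game for two players which handles every $q$. Combining it with the loops of Barioli et al.\ \cite{zhat}, they showed that
\[
M_q(G)\le\widehat Z_q(G)\le Z_q(G).
\]
They also gave a tree for which $\widehat Z_q$ is not tight. Later papers have computed or bounded $Z_q$ for various families \cite{prop,blanco,families,abiad}. In \cite{prop} it is pointed out that $Z_1$ can be arbitrarily far from the nullity on trees, and it is asked whether the game can be modified to give better bounds. For the ordinary maximum nullity there are refinements using signs \cite{GB} and odd cycles \cite{Lin}. Exact results are known for special structures: the inertia sets of forests \cite{BHL}, reductions along separations of order at most two \cite{BHL,vdH,atoms}, and semidefinite zero forcing on partial $2$-trees \cite{partial}.

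In this paper we modify the game so that the gap disappears. White will put signs on the edges, and Black will be allowed, at most $k$ times, to ask for a new vertex that behaves like the sum of two old ones. Only signs are ever announced. For the value $Z_q^{(k)}(G)$ of this game we will show that
\[
\widehat Z_q(G)\ge Z_q^{(0)}(G)\ge Z_q^{(1)}(G)\ge\cdots\ge Z_q^{(k)}(G)=M_q(G)
\]
for every graph and every $q$, once $k$ is large enough in terms of $n$. For general graphs our proof uses compactness and gives no explicit value of $k$. For treewidth at most two $k=3n^2$ is enough, and over $\R$ a quadratic bound also holds for treewidth three.

In Section~\ref{sec:review} we recall the game of \cite{BGH}. In Section~\ref{sec:game} we introduce sums and prove the upper bound. In Section~\ref{sec:honest} we show that White can answer forever only if the signs come from a matrix. We use this in Section~\ref{sec:exact} to prove equality and to determine inertia sets. In Section~\ref{sec:algo} we give short strategies for graphs of small treewidth.

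We will use the following notation. For $a,b\in\{-1,0,1\}$, let $a\boxplus b$ be the set of possible signs of the sum of a real number of sign $a$ and a real number of sign $b$. This set has one element unless $a=-b\ne0$, when it has all three.

\section{Review of zero forcing with $q$ negative eigenvalues}\label{sec:review}
Our graphs may carry loops during play, and a vertex is its own neighbor exactly when it has a loop. The \emph{color change rule} says that if a vertex of either color has exactly one white neighbor, then that neighbor may be turned black.

\bigskip\noindent\fbox{\parbox{0.96\textwidth}{
{\bf $\widehat Z_q$-Forcing Game} -- Every vertex of $G$ starts out white, and White decides which vertices have loops. Black then uses the following options until no white vertex is left.
\begin{itemize}
\item Pay one token and turn any vertex black.
\item Use the color change rule, for free.
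\item Offer White at least $q+1$ components of the subgraph induced by the white vertices. White returns a nonempty subset of them. Black then uses the color change rule, for free, in the subgraph induced by the black vertices and the returned components.
\end{itemize}
}}\bigskip

The number of tokens Black needs against best play is $\widehat Z_q(G)$. If there are no loops to choose and only black vertices may force, we get $Z_q(G)$.

\begin{example}\label{ex:tree}
Let $T$ be the complete binary tree of height $h\ge2$. It has maximum degree $3$, so $M_1(T)=2$ by the description of the inertia sets of trees in \cite{BHL}. We claim that $\widehat Z_1(T)\ge h-1$.

White puts a loop on every vertex and guards the set $F$ of proper descendants of a vertex $v$ of height at least $2$, starting with the root. No vertex has exactly one neighbor in $F$, and $F$ meets at most two white components. If Black offers a component that misses $F$, White returns it. Otherwise White returns both offered components, which together contain $F$. So no vertex of $F$ is ever forced. When Black pays for a vertex of $F$, White replaces $v$ by the child of $v$ whose subtree is still entirely white. Black must pay once for each of the heights $h,h-1,\ldots,2$.
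\end{example}

\section{Zero forcing with sums}\label{sec:game}
Let $U=\{\pm1\}$ if $\F=\R$ and $U=\{\pm1,\pm i\}$ if $\F=\C$. The \emph{copies} of a vertex $v$ are the symbols $\alpha v$ with $\alpha\in U$. We identify $v$ with $1v$ and let $U$ act on copies by multiplication.

\begin{definition}
A \emph{signing} of a set of vertices assigns to each pair of copies a value $s(x,y)\in\{-1,0,1\}$, in such a way that
\[
s(x,y)=s(y,x)=-s(-x,y)=s(\alpha x,\alpha y)\qquad(\alpha\in U).
\]
Vertices $u$ and $v$, and also their copies, are \emph{adjacent} if $s(u,\alpha v)\ne0$ for some $\alpha\in U$.
\end{definition}

Over $\R$ this is just a signed graph with loops. Over $\C$ each edge has two signs, which stand for a real and an imaginary part. The identities give $s(x,ix)=0$. So in both cases $v$ has a loop exactly when $s(v,v)\ne0$, and we call the loop positive or negative accordingly. Some dependence on the field cannot be avoided, since $M_0(G)$ depends on it \cite{AIM2}.

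\bigskip\noindent\fbox{\parbox{0.96\textwidth}{
{\bf $Z_q^{(k)}$-Forcing Game} -- The board starts with the vertices of $G$, colored white, and four black \emph{spare} vertices. White chooses a signing in which distinct vertices of $V$ are adjacent exactly when they are adjacent in $G$, and each spare vertex has a positive loop and no other neighbor. Black has the three options of the $\widehat Z_q$-forcing game and, at most $k$ times, the following free option.
\begin{itemize}
\item Name copies $x$ and $y$, and optionally a copy $z$ with $s(x,z)=-s(y,z)\ne0$. A new black vertex $w$ is added, called a \emph{sum} of $x$ and $y$ (\emph{cancelling} $z$). White extends the signing to $w$, with $s(w,z)=0$ if $z$ was named. Afterwards every sum $w'$ on the board, of $x'$ and $y'$ say, must satisfy the \emph{sum rule}
\[
s(w',t)\in s(x',t)\boxplus s(y',t)\quad\text{for every copy $t$ on the board.}
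\]
\end{itemize}
White is \emph{caught} if there is no legal reply, or if the board contains $q+1$ pairwise nonadjacent vertices with negative loops. In that case all vertices turn black.
}}\bigskip

The number of tokens Black needs against best play is $Z_q^{(k)}(G)$. Signs have been used in zero forcing before, by Goldberg and Berman \cite{GB}, and the sum rule is modeled on the elimination axiom for oriented matroids \cite{OM}.

\begin{example}
Let $\F=\R$, let $G$ be the triangle on $a,b,c$, and suppose White chooses positive edges and no loops. No force is available. Black asks for a sum $w$ of $a$ and $-b$ cancelling $c$, and its signs against $(a,b,c)$ must be $(-1,1,0)$. Next Black asks for a sum $w'$ of $c$ and $w$ cancelling $a$, and its signs must be $(0,1,0)$. Now $w'$ forces $b$, then $a$ forces $c$, and $c$ forces $a$. No token was spent. This recovers the smallest case of Lin's odd cycle rule \cite{Lin}.
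\end{example}

Black is free to ignore the signs and to make fewer sums than allowed, which gives the following.

\begin{proposition}\label{prop:order}
For every graph, $Z_q(G)\ge\widehat Z_q(G)\ge Z_q^{(0)}(G)\ge Z_q^{(1)}(G)\ge\cdots$.
\end{proposition}

Our main result identifies where this sequence ends.

\begin{theorem}\label{thm:main}
Let $\F$ be $\R$ or $\C$.
\begin{itemize}
\item[(a)] For all $G$, $q$ and $k$ we have $M_q(G)\le Z_q^{(k)}(G)$.
\item[(b)] For every $n$ there is a number $k(n)$ such that $M_q(G)=Z_q^{(k)}(G)$ for all graphs $G$ on $n$ vertices, all $q$, and all $k\ge k(n)$.
\end{itemize}
\end{theorem}

Before proving (a) we describe how White can read signs from a matrix. By a \emph{board} we mean the vertices, the signing, and the record of which vertices are sums of which copies.

\begin{definition}
A board is \emph{honest} if there are a matrix $A\in{\cal S}(G)$ and vectors $f(x)\in\F^{n+4}$, one for each copy, with the following properties. The vertices of $V$ and the spare vertices receive the standard basis vectors, and $f(\alpha x)=\alpha f(x)$. If $w$ is a sum of $x$ and $y$, then $f(w)=af(x)+bf(y)$ for some real $a,b>0$. Finally,
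\[
s(x,y)=\sgn\operatorname{Re}\big(f(y)^*(A\oplus I_4)f(x)\big)\quad\text{for all copies $x,y$.}
\]
\end{definition}

On an honest board two vertices are nonadjacent exactly when their vectors are orthogonal with respect to $A\oplus I_4$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We adapt the argument of \cite{BGH}. Let $A\in{\cal S}(G)$ have at most $q$ negative eigenvalues. White keeps the board honest for $A$ by setting $f(w)=f(x)+bf(y)$, where $b>0$ is chosen to give $s(w,z)=0$ when $z$ is named. This reply is legal. Pairwise nonadjacent vertices with negative loops span a negative definite subspace, so White is never caught.

Let $\vx$ be a null vector of $A$. For every vertex $t$ on the board,
\[
\sum_{v\in V}x_v\,f(t)^*(A\oplus I_4)f(v)=0.
\]
Hence no vertex has exactly one neighbor in the support of $\vx$.

Let $N$ be the space of null vectors that vanish on the black vertices, and choose $\vx\in N$ whose support contains the support of every member of $N$. The color change rule cannot reach this support. Suppose Black offers components $W_1,\ldots,W_\ell$ with $\ell>q$, and let $\vx_j$ agree with $\vx$ on $W_j$ and vanish elsewhere. If some $\vx_j$ is zero, White returns that $W_j$. Otherwise the $\vx_j$ span a space of dimension $\ell$. The Hermitian form of $A$ vanishes on this space, because each $A\vx_j$ is zero on all white vertices. The eigenvectors with nonnegative eigenvalues span a space of codimension at most $q$, so the two spaces share a vector $\vz\ne0$. From $\vz^*A\vz=0$ we then get $A\vz=0$. White returns the components on which $\vz$ is nonzero. On these components $\vz$ and $\vx$ have the same support, so again no vertex of the support of $\vx$ is forced.

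Thus free moves do not change $N$, and a token lowers its dimension by at most one. At the end $N=0$, so the number of tokens is at least the nullity of $A$.
\end{proof}

\section{Catching a dishonest opponent}\label{sec:honest}
The sum rule is a local condition, and White might hope to obey it without having any matrix in mind. This section shows that White cannot do so for long.

\begin{theorem}\label{thm:honest}
For every board that is not honest there is a number $k$ such that Black can leave White without a legal reply using at most $k$ further sums.
\end{theorem}

The idea is that an endless play produces a projective space with a polarity, and the signs then force its coordinates to lie in an ordered field. Passing from repeated extensions to a projective geometry is familiar from the theory of adjoints of oriented matroids \cite{BK}, and recovering an ordering from a sign function goes back to Sperner \cite{Sperner}.

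We will quote four classical facts. For the first three see \cite{VY,BvN,Baer}, and for the last see \cite{BCR}.
\begin{itemize}
\item[(P1)] (Veblen--Young) Suppose that two distinct points lie on a unique line, that every line has at least three points, and that a line meeting two sides of a triangle in distinct points meets the third side. Suppose also that the geometry is spanned by finitely many points and contains four independent points. Then it is the projective space of a left vector space $E$ over a division ring $K$, with $4\le\dim E<\infty$.
\item[(P2)] (Birkhoff--von Neumann) Let $\perp$ be a polarity of this space, that is, a symmetric relation on points such that every $z^\perp$ is a hyperplane. Let $\ve$ span a point that is not related to itself. Then $\perp$ is orthogonality for a nondegenerate biadditive form $\beta$ with
\[
\beta(\lambda\va,\mu\vx)=\lambda\beta(\va,\vx)\mu^*,\qquad \beta(\vx,\va)=\beta(\va,\vx)^*,\qquad\beta(\ve,\ve)=1,
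\]
where $*$ is an anti-automorphism of $K$ whose square is the identity.
\item[(P3)] Every collineation of this space is induced by a semilinear bijection of $E$.
\item[(P4)] (Artin--Schreier, Tarski) Every ordered field has a real closure. A first-order sentence about ordered fields that holds in some real closed field holds in $\R$.
\end{itemize}

\subsection*{Sign spaces}
Let $X$ be a set with an involution $x\mapsto-x$ and a function $s\colon X\times X\to\{-1,0,1\}$ satisfying $s(x,y)=s(y,x)=-s(-x,y)$. Write $x\perp y$ if $s(x,y)=0$. Call $w$ a \emph{sum} of $x$ and $y$ if $s(w,t)\in s(x,t)\boxplus s(y,t)$ for all $t\in X$.

\begin{definition}
We call $X$ a \emph{sign space} if the following hold.
\begin{itemize}
\item[(S1)] Any $x$ and $y$ have a sum. If $s(x,z)=-s(y,z)\ne0$, then they have a sum orthogonal to $z$.
\item[(S2)] All elements arise from some finite subset by repeatedly taking sums and negatives.
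\item[(S3)] There are pairwise orthogonal elements $e_1,\ldots,e_4$ with $s(e_j,e_j)=1$.
\end{itemize}
\end{definition}

For $Q\subseteq X$ put $\langle Q\rangle=Q^{\perp\perp}$. The elements of $\langle\emptyset\rangle=X^\perp$ are called \emph{null}. A sum of $x$ and $y$ always lies in $\langle x,y\rangle$.

\begin{lemma}\label{lem:exchange}
In a sign space, let $x\in\langle Q\cup\{y\}\rangle\setminus\langle Q\rangle$. Then there is $\delta=\pm1$ with $s(x,t)=\delta s(y,t)$ for all $t\in Q^\perp$. In particular $y\in\langle Q\cup\{x\}\rangle$.
\end{lemma}
\begin{proof}
Choose $a\in Q^\perp$ with $s(x,a)\ne0$. Then $s(y,a)\ne0$, and we put $\delta=s(x,a)s(y,a)$. Let $t\in Q^\perp$. If $t\perp y$ then $t\perp x$, as required. Otherwise we may assume $s(y,t)=-s(y,a)$, by changing $t$ to $-t$. Take a sum $c$ of $a$ and $t$ with $c\perp y$. Then $c\in Q^\perp$, so $c\perp x$. Hence $0\in s(a,x)\boxplus s(t,x)$, which gives $s(x,t)=-s(x,a)=\delta s(y,t)$.
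\end{proof}

\begin{proposition}\label{prop:coord}
For every sign space $X$ there are an ordered field $K$, a finite-dimensional $K$-vector space $E$ with a nondegenerate symmetric bilinear form $\beta$, and a map $\phi\colon X\to E$ such that
\[
s(x,y)=\sgn\beta(\phi(x),\phi(y))\quad\text{for all }x,y\in X.
\]
Moreover, $\dim E\ge4$ and every nonzero vector of $E$ is a positive multiple of some $\phi(x)$.
\end{proposition}
\begin{proof}
\emph{Step 1: a projective space.} Say that non-null elements $x,y$ represent the same \emph{point} if $s(x,\cdot)=\pm s(y,\cdot)$. By Lemma~\ref{lem:exchange} with $Q=\emptyset$, the set $\langle x\rangle$ contains just one point. The \emph{line} through distinct points $x,y$ consists of the points in $\langle x,y\rangle$. By the last assertion of the lemma, a line is determined by any two of its points.

For distinct points $x,y$ choose $a\perp y$ and $b\perp x$ with $s(x,a)=s(y,b)=1$. Against $(a,b)$, a sum of $x$ and $\pm y$ has signs $(1,\pm1)$. So such sums are non-null, and every line has at least four points. It also follows from (S1) that every line contains a point orthogonal to any given $z$.

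Let $a,b,c$ be noncollinear points, and let $L$ be a line meeting the lines $ab$ and $ac$ in distinct points, so that $L\subseteq\langle a,b,c\rangle$. Choose $z$ orthogonal to $b$ and $c$ but not to $a$, and a point $x\in L$ with $x\perp z$. If $x\notin\langle b,c\rangle$, then Lemma~\ref{lem:exchange} gives $a\in\langle b,c,x\rangle\subseteq z^\perp$, a contradiction. So $L$ meets $bc$.

By (S2), finitely many points span the geometry. Each $z^\perp$ is a subspace, so the four points in (S3) are independent. Hence (P1) applies, and $|K|\ge3$ because lines have at least four points. For non-null $z$ the subspace $z^\perp$ is proper and meets every line, so it is a hyperplane. Now (P2) gives $\beta$ and $*$, where we take $\ve$ to span the point $e_1$. We will use repeatedly that the values of $\beta(\va,\cdot)$ on independent vectors can be prescribed by choosing $\va$, and that $E$ is not a union of three proper subspaces.

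\emph{Step 2: a sign function on $K$.} For each nonzero $\vx\in E$ choose $\rho(\vx)\in X$ representing the point $K\vx$, and put $\sigma(\va,\vx)=s(\rho(\va),\rho(\vx))$. This vanishes exactly when $\beta(\va,\vx)$ does.

Let $\vx,\vy$ be independent and $\lambda\in K^\times$. Every $\va$ with $\beta(\va,\vx)^{-1}\beta(\va,\vy)=\lambda$ is orthogonal to $\vz=\vy-\lambda^*\vx$. The vectors $\vx,\vy,\vz$ give three distinct collinear points. So Lemma~\ref{lem:exchange}, with $Q=\{\rho(\vz)\}$, shows that $\sigma(\va,\vx)\sigma(\va,\vy)$ is the same for all these $\va$. Call this value $h_{\vx\vy}(\lambda)$, and put $g_{\vx\vy}(\lambda)=h_{\vx\vy}(\lambda)h_{\vx\vy}(1)$.

For any independent triple $\vx,\vy,\vz$, choose $\va$ so that $\beta(\va,\cdot)$ takes the values $1,\lambda,\lambda\mu$ on it. This gives $h_{\vx\vy}(\lambda)h_{\vy\vz}(\mu)=h_{\vx\vz}(\lambda\mu)$, and therefore
\[
g_{\vx\vy}(\lambda)g_{\vy\vz}(\mu)=g_{\vx\vz}(\lambda\mu).
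\]
Setting $\mu=1$ and then $\lambda=1$ shows that these three functions coincide, and so they are a homomorphism $K^\times\to\{\pm1\}$. Given two independent pairs $\vx,\vy$ and $\vx',\vy'$, choose $\vz$ outside both of their spans. Then choose $\vw$ outside the span of $\vy,\vz$ and the span of $\vy',\vz$. We get $g_{\vx\vy}=g_{\vy\vz}=g_{\vz\vw}=g_{\vy'\vz}=g_{\vx'\vy'}$. So there is a single homomorphism $g$, which we extend by $g(0)=0$.

\emph{Step 3: normalizing $\rho$.} When $\beta(\va,\vx)\ne0$, put $\tau(\va,\vx)=\sigma(\va,\vx)g(\beta(\va,\vx))$. The product
\[
c(\vx,\vy)=\tau(\va,\vx)\tau(\va,\vy)
\]
does not depend on the choice of $\va$ orthogonal to neither vector. Indeed, it is $h_{\vx\vy}(1)$ if $\vx,\vy$ are independent. If $\vy=\mu\vx$ and $s(\rho(\vy),\cdot)=\delta s(\rho(\vx),\cdot)$, it is $\delta g(\mu^*)$. Choosing $\va$ orthogonal to none of $\ve,\vx,\vy$ gives $c(\vx,\vy)=c(\ve,\vx)c(\ve,\vy)$.

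Replace each $\rho(\vx)$ by $c(\ve,\vx)\rho(\vx)$. After this $\tau(\va,\vx)$ does not depend on $\vx$, and we write it as $\tau(\va)$. If $\beta(\va,\vx)=1$, then the symmetry of $\sigma$ gives $\tau(\va)=\tau(\vx)$. Any two independent vectors have such an $\vx$ in common, so $\tau$ is constant. Since $\tau(\ve)=1$, we conclude that
\begin{equation}\label{eq:sign}
\sigma(\va,\vx)=g(\beta(\va,\vx))\quad\text{for all nonzero }\va,\vx.
\end{equation}

\emph{Step 4: $K$ is an ordered field.} Take independent $\va,\vb$, and take $\vz$ with $\beta(\va,\vz)=\beta(\vb,\vz)=1$. By (S1) and \eqref{eq:sign}, the elements $\rho(\va)$ and $-\rho(\vb)$ have a sum orthogonal to $\rho(\vz)$. It must represent the point $K(\va-\vb)$. We test it against a vector whose products with $\va$ and $\vb$ are $\lambda$ and $\mu$. For a fixed $\delta=\pm1$ and all $\lambda,\mu\in K$, this gives
\[
\delta g(\lambda-\mu)\in g(\lambda)\boxplus\big(-g(\mu)\big).
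\]
The pair $(1,0)$ gives $\delta=1$, and then the pair $(0,1)$ gives $g(-1)=-1$. Hence $g(\lambda+\mu)\in g(\lambda)\boxplus g(\mu)$, so $g$ is the sign function of an ordering of $K$.

Because $\sigma$ is symmetric, \eqref{eq:sign} gives $g(\lambda^*)=g(\lambda)$ for all $\lambda$. So $\lambda-\lambda^*$ has the same sign as its negative, and it must be zero. Thus the identity map is an anti-automorphism, $K$ is commutative, and $\beta$ is symmetric and bilinear.

Finally, put $\phi(x)=0$ if $x$ is null. Otherwise choose $\vx$ and $\delta=\pm1$ with $s(x,\cdot)=\delta s(\rho(\vx),\cdot)$, and put $\phi(x)=\delta\vx$. The assertions follow from \eqref{eq:sign}.
\end{proof}

\subsection*{From an endless play to a matrix}
\begin{proof}[Proof of Theorem~\ref{thm:honest}]
Starting from the given board, Black keeps a queue of all possible requests for sums and makes them in order. Each new vertex adds finitely many requests to the end of the queue. White has finitely many replies at each turn. So if the theorem fails, K\"onig's lemma gives an infinite play in which every request is eventually made. The set $X$ of all copies in this play is a sign space, with the spare vertices providing (S3). Take $K,E,\beta,\phi$ from Proposition~\ref{prop:coord}, and let $R$ be the real closure of $K$. We will show that the given board is honest.

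Suppose $w$ is a sum of $x$ and $y$. Every nonzero linear functional $\ell$ on $E$ is a positive multiple of some $\beta(\cdot,\phi(t))$, so
\[
\sgn\ell(\phi(w))\in\sgn\ell(\phi(x))\boxplus\sgn\ell(\phi(y)).
\]
It follows first that $\phi(w)$ lies in the span of $\phi(x)$ and $\phi(y)$, and then that
\begin{equation}\label{eq:pos}
\phi(w)=a\phi(x)+b\phi(y)\quad\text{for some }a,b>0.
\end{equation}
If the two vectors are independent, this comes from the dual functionals. If they are dependent, it is the definition of $\boxplus$. Note also that $\phi(-x)$ is a positive multiple of $-\phi(x)$.

If $\F=\R$, let $\eta$ be the extension of $\beta$ to $E\otimes R$. If $\F=\C$, we first need a complex structure. The map $x\mapsto ix$ preserves $s$, so it induces a collineation. By (P3) there is a semilinear bijection $T$ with $\phi(ix)=\gamma(x)T\phi(x)$ and $\gamma(x)\in K^\times$ for all non-null $x$. From $s(x,ix)=0$ we get $\beta(\vx,T\vx)=0$ for all $\vx$, and hence
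\[
\beta(\vx,T\vy)=-\beta(\vy,T\vx).
\]
The left side is linear in $\vx$, so $T$ is linear. Since $T^2$ fixes every point, $T^2=-dI$ for some $d\in K^\times$, and so $\beta(T\vx,T\vy)=d\beta(\vx,\vy)$.

The identity $s(ix,iy)=s(x,y)$ now gives $d\gamma(x)\gamma(y)>0$ whenever $s(x,y)\ne0$. Taking $x=y$ to be a spare vertex shows that $d>0$. For any two non-null elements some element is orthogonal to neither, so $\gamma$ has constant sign. Replacing $T$ by $-T$ if needed, we may assume $\gamma>0$. Let $i$ act on $E\otimes R$ as $T/\sqrt d$. Then $\eta(\vx,\vy)=\beta(\vx,\vy)+i\beta(\vx,i\vy)$ is a Hermitian form over $R[i]$, linear in $\vx$, with real part $\beta$.

In both cases $\phi(\alpha v)$ is a positive multiple of $\alpha\phi(v)$. So after rescaling by positive elements of $R$, we may assume that $\phi(\alpha v)=\alpha\phi(v)$ and that $\eta(\phi(e),\phi(e))=1$ for each spare vertex $e$. The Gram matrix of $\eta$ on $V$ and the spare vertices then has the form $A\oplus I_4$, where $A$ has graph $G$. Define $f$ recursively using the coefficients in \eqref{eq:pos}. The linear map that sends the standard basis vector of $v$ to $\phi(v)$ preserves the forms and sends each $f(x)$ to $\phi(x)$. Thus the given board is honest with $R$ in place of $\R$. The honesty of a fixed finite board is a first-order sentence, so by (P4) the board is honest.
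\end{proof}

\section{Finding inertia sets exactly}\label{sec:exact}
We now give Black's strategy, which is Gaussian elimination carried out on signs. In describing it we assume that White always has a reply, since otherwise Black has won. We will often use the fact that a vertex adjacent to neither $x$ nor $y$ is not adjacent to a sum of $x$ and $y$.

\begin{lemma}\label{lem:clear}
Let $x,y,z$ be vertices with $y$ adjacent to $z$. With at most one sum if $\F=\R$, and at most three if $\F=\C$, Black can obtain a vertex $x'$ not adjacent to $z$ such that the following hold for all present and future vertices $t$.
\begin{itemize}
\item[(a)] If $t$ is not adjacent to $y$, then $s(x',\alpha t)=s(x,\alpha t)$ for all $\alpha\in U$.
\item[(b)] If $x$ is adjacent to $z$, and $t$ is adjacent to $y$ but not to $x$, then $t$ is adjacent to $x'$.
\item[(c)] If $y=z$ is adjacent to $x$ and $x$ has no loop, then $x'$ has a loop whose sign is opposite to that of the loop at $y$.
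\end{itemize}
On an honest board, $f(x')$ is a positive multiple of $f(x)$ plus a multiple of $f(y)$.
\end{lemma}
\begin{proof}
If $x$ is not adjacent to $z$, take $x'=x$. Otherwise, over $\R$, take a sum of $x$ and $\pm y$ cancelling $z$. Parts (a) and (b) are then the sum rule.

Over $\C$, if a copy $u$ has signs $(a,b)\ne(0,0)$ against $(t,it)$, then $iu$ has signs $(-b,a)$. The sets $a\boxplus(\mp b)$ and $b\boxplus(\pm a)$ cannot both contain $0$. So a sum of two copies with signs $(a,b)$ and $\pm(-b,a)$ is adjacent to $t$.

Black first obtains $y_1$, with the same neighbors as $y$, such that $s(y_1,iz)=0$ and hence $s(y_1,z)\ne0$. If neither $y$ nor $iy$ will do, then by the previous paragraph a sum of $y$ and $\pm iy$ cancelling $iz$ will. Black then adds $\pm y_1$ to $x$, cancelling $z$, and adds $\pm iy_1$ to the result, cancelling $iz$. Either step is skipped if the sign in question is already zero. The second step does not undo the first, since $s(iy_1,z)=0$. Part (a) is the sum rule, and (b) follows from the previous paragraph.

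For (c), over either field, let $\epsilon=s(y,y)$. Here $y_1=y$, and each copy added to $x$ has the form $-\epsilon s(x,\alpha y)\,\alpha y$, so it has sign $-\epsilon$ against $x$. Hence $s(x',x)=-\epsilon$. Part (a) with $t=x'$ gives $s(x',x')=-\epsilon$. The last assertion is clear from the construction.
\end{proof}

We say that Black \emph{clears $z$ from $x$ using $y$}, after which $x'$ takes over the role and the name of $x$.

Black can also \emph{make a loop} at $u$ when $u$ and $v$ are adjacent and neither has a loop. Choose a copy $y$ of $v$ with $s(u,y)=1$, and replace $u$ by a sum $w$ of $u$ and $y$. Then $s(w,u)=s(w,y)=1$, so $s(w,w)=1$ and $w$ is adjacent to $v$.

Clearing and making a loop will both be called \emph{operations}. A vertex is \emph{derived from $V$} if it arises from copies of vertices in $V$ by repeated sums.

\begin{definition}
Black \emph{settles} $G$ with $k$ sums if, whatever White does, after at most $k$ sums one of the following happens. Either White has no legal reply, or the board contains pairwise nonadjacent vertices derived from $V$, of which $p'$ have positive loops and $q'$ have negative loops, for some $(p',q')\in{\cal I}(G)$.
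\end{definition}

\begin{lemma}\label{lem:finish}
After settling $G$, Black can win the game for any $q$ with at most $\binom n2$ further operations and at most $M_q(G)$ tokens.
\end{lemma}
\begin{proof}
If $q'>q$ then White is caught. Otherwise put $r=p'+q'$, so that $n-r\le M_q(G)$. Let $t_1,\ldots,t_r$ be the looped vertices in the definition, and start with $y_\ell=t_\ell$ for each $\ell$.

Black chooses $v_1,\ldots,v_r\in V$ in stages. Before stage $j$, each $y_\ell$ with $\ell\ge j$ is adjacent to $t_\ell$, to no other vertex among $t_j,\ldots,t_r$, and to none of $v_1,\ldots,v_{j-1}$. Since $y_j$ is adjacent to $t_j$, which is derived from $V$, it has a neighbor $v_j\in V$. Black clears $v_j$ from $y_{j+1},\ldots,y_r$ using $y_j$. By Lemma~\ref{lem:clear}(a) the conditions then hold for the next stage.

The $v_j$ are distinct. Black pays for the other $n-r$ vertices of $V$, and then $y_j$ forces $v_j$ for $j=r,r-1,\ldots,1$.
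\end{proof}

Given disjoint sets of vertices $J$ and $S$, Black \emph{eliminates $J$ over $S$} as follows. If some $v\in J$ has a loop, Black uses $v$ to clear $v$ from every other member of $J\cup S$, and then \emph{retires} $v$ from $J$. If $J$ contains an edge but no loop, Black first makes a loop. This continues until $J$ contains no edges and no loops, which takes at most $|J|(|J|+|S|)$ operations. The retired vertices have loops, and they are adjacent neither to each other nor to the final members of $J\cup S$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Black eliminates $V$ over $\emptyset$. Suppose the resulting board is honest, with matrix $A$. Each operation is an invertible change of basis, so the vectors of the retired and remaining vertices form a basis of $\F^V$. In this basis the form of $A$ is diagonal. By Sylvester's law of inertia, the numbers of positive and negative loops retired give the inertia of $A$, and $G$ is settled.

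If the board is not honest, Black applies Theorem~\ref{thm:honest}. For a given $n$ only finitely many boards can arise at this point, so one bound works for all of them. Thus Black settles every graph on $n$ vertices with a number of sums depending only on $n$. Lemma~\ref{lem:finish} and part (a) complete the proof.
\end{proof}

The numbers $M_q(G)$ concern matrices with \emph{at most} $q$ negative eigenvalues. To decide whether a given point lies in ${\cal I}(G)$ we treat the two signs alike. In the \emph{$(p,q)$-game} Black only asks for sums. White is caught as before, and is also caught if the board contains $p+5$ pairwise nonadjacent vertices with positive loops. (Four of these are allowed for by the spare vertices.)

\begin{corollary}\label{cor:inertia}
Let $p+q\le n$. If $(p,q)\in{\cal I}(G)$, then White can avoid being caught in the $(p,q)$-game forever. If $(p,q)\notin{\cal I}(G)$, then Black can catch White within the number of sums needed to settle $G$.
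\end{corollary}
\begin{proof}
In the first case White plays honestly from a matrix with inertia $(p,q)$. In the second case Black settles $G$, and we may assume that this produces $(p',q')\in{\cal I}(G)$. The Northeast Lemma \cite{BHL}, valid over both fields, says that $p'\le p$, $q'\le q$ and $p+q\le n$ would imply $(p,q)\in{\cal I}(G)$. So $q'>q$ or $p'>p$. Vertices derived from $V$ are not adjacent to the spare vertices, so in either case White is caught.
\end{proof}

\section{Short strategies for graphs of small treewidth}\label{sec:algo}
In the strategy above, only the appeal to Theorem~\ref{thm:honest} can be long. For small treewidth this appeal can be avoided, or confined to a board of bounded size. In this section Black keeps a set of \emph{active} vertices, initially $V$, and $H$ is the graph they induce with loops ignored. Retired vertices will have loops, and they will be adjacent neither to each other nor to active vertices.

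The reductions in the next proof are of the same kind as those used for $2$-separations in \cite{vdH,atoms}. What we need is that the game carries them out whatever White replies.

\begin{theorem}\label{thm:tw2}
If $G$ has treewidth at most $2$, then $Z_q^{(k)}(G)=M_q(G)$ for all $q$ and all $k\ge3n^2$. Over $\R$ it is enough that $k\ge n^2$.
\end{theorem}
\begin{proof}
Each step will replace $H$ by a smaller minor $H'$, so there is always an active vertex $v$ of degree at most $2$ in $H$. We will also check that for every $A'\in{\cal S}(H')$ there is an $A\in{\cal S}(H)$ whose inertia is that of $A'$ together with the signs of the loops retired in the step. Working backwards from the empty graph then shows that $G$ is settled.

\emph{Case 1: $v$ has a loop, of sign $\epsilon$.} Black uses $v$ to clear $v$ from its neighbors in $H$, and retires $v$. By Lemma~\ref{lem:clear}, $H'$ agrees with $H-v$ except possibly between two neighbors $u,w$ of $v$. If these are nonadjacent in $H$, they are adjacent in $H'$.

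Take $A=(A'\oplus0)+\epsilon\mathbf{c}\mathbf{c}^*$, where the support of $\mathbf c$ consists of $v$ and its neighbors. If there are two neighbors, choose $c_u$ and $c_w$ so that $A_{uw}=0$ exactly when $uw$ is not an edge of $H$. Since $c_v\ne0$, the matrix $A$ is congruent to $A'\oplus(\epsilon)$.

\emph{Case 2: $v$ has no loop and no neighbor in $H$.} Black discards $v$, and we take $A=A'\oplus0$.

\emph{Case 3: $v$ has no loop, and has a neighbor $u$ and possibly a second neighbor $w$.} If $w$ exists, Black clears $v$ from $w$ using $u$. Now $u$ is the only active neighbor of $v$. Black then uses $v$ to clear $u$ from all active vertices other than $u$ and $v$. By Lemma~\ref{lem:clear}(a), this changes no signs among those vertices and leaves them nonadjacent to $v$. Finally Black makes a loop at $u$ if there is none, and clears $u$ from $v$ using $u$. By Lemma~\ref{lem:clear}(c), $u$ and $v$ are now nonadjacent and have loops of opposite signs. Black retires both.

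The graph $H'$ agrees with $H-u-v$ away from $w$. Another vertex $y$ is adjacent to $w$ in $H'$ if it was adjacent to exactly one of $u,w$ in $H$, and it is not if it was adjacent to neither. So $H'$ is a minor of $H$.

Let $A$ agree with $A'$ away from $u,v,w$, and put $A_{vv}=A_{uu}=0$ and $A_{vu}=1$. If $w$ does not exist, fill in the remaining entries according to $H$. If it does, put $A_{vw}=-1$, choose $A_{uw}\in\{0,1\}$ according to $H$, and put $A_{ww}=A'_{ww}-2A_{uw}$. For each other $y$, choose $A_{uy}$ and $A_{wy}$ according to $H$ and with sum $A'_{wy}$, which is possible by the description of $H'$.

Now add row and column $u$ to row and column $w$, if $w$ exists. In the resulting matrix, row $v$ has a single nonzero entry, in column $u$, and deleting $u$ and $v$ leaves $A'$. So $A$ has one more eigenvalue of each sign than $A'$.

With $m$ active vertices, Cases 1 and 2 remove one vertex with fewer than $m$ operations. Case 3 removes two vertices with at most $m+1\le m+(m-1)$ operations. So $G$ is settled with at most $\binom{n+1}2$ operations, and Lemma~\ref{lem:finish} brings the total to at most $n^2$.
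\end{proof}

In particular the game with $3n^2$ sums is exact on all forests and all outerplanar graphs. This covers the extended Barioli--Fallat tree, where $\widehat Z_q$ fails \cite{BGH}. By Example~\ref{ex:tree}, the improvement over $\widehat Z_q$ is unbounded.

\begin{theorem}\label{thm:tw3}
Let $\F=\R$. There is an absolute constant $C$ such that, if $G$ has treewidth at most $3$, then $Z_q^{(k)}(G)=M_q(G)$ for all $q$ and all $k\ge\binom n2+Cn$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:finish} it is enough to settle $G$ with $O(n)$ sums. Black maintains a rooted forest on the active vertices, and for each active $v$ a set $S_v$ of at most three proper ancestors of $v$, such that:
\begin{itemize}
\item every edge of $H$ joins some $v$ to a member of $S_v$;
\item $S_c\subseteq S_v\cup\{v\}$ whenever $c$ is a child of $v$.
\end{itemize}
At the start we use the elimination forest of a chordal supergraph of $G$ with no $K_5$. The second condition implies that of any two members of $S_v\cup\{v\}$, the higher lies in the set belonging to the lower. Some leaves of the forest, none of which has a loop, will be \emph{marked}. At the start no vertex is marked.

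\emph{Choosing a piece.} Let $D_v$ consist of $v$ and its descendants. All neighbors of $D_v$ in $H-D_v$ lie in $S_v$. If every tree of the forest has at most three vertices, let $J$ be one of these trees and let $S=\emptyset$.

Otherwise take a lowest $v$ with $|D_v|\ge4$. Sort the children $c$ of $v$ into at most four groups, so that the sets $S_c$ in each group lie in a common subset of $S_v\cup\{v\}$ of size at most three. If the sets $D_c$ in some group contain at least four vertices in all, let $J$ be a union of some of them with $4\le|J|\le6$, and let $S$ be the common subset. If no group does, let $J=D_v$ and $S=S_v$, so that $4\le|J|\le13$.

In every case $|S|<|J|\le13$ and $|S|\le3$. All neighbors of $J$ in $H-J$ lie in $S$, and no vertex of $S$ is marked.

\emph{Reducing the piece.} Black eliminates $J$ over $S$, and then row reduces what is left of $J$ as follows. While some $c\in J$ has no \emph{pivot} but has a neighbor $a\in S$, Black makes $a$ the pivot of $c$, and uses $c$ to clear $a$ from the other members of $J$. Members of $J$ that end with no neighbor in $S$ are discarded. Let $J'$ be the set of survivors. By Lemma~\ref{lem:clear}(a) there are no edges or loops in $J'$, and the pivot of each $c\in J'$ has no other neighbor in $J'$. In particular $|J'|\le|S|$.

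Lastly, for each $c\in J'$, Black uses $c$ to clear the pivot of $c$ from every member of $S$ that is not a pivot. This does not disturb the pivots or the earlier clearings. For $|J'|=0,1,2,3$, the graph induced on $J'\cup S$ is now, respectively, a subgraph of
\begin{itemize}
\item a triangle;
\item a triangle with one pendant edge;
\item a $5$-cycle;
\item a triangle with a pendant edge at each vertex.
\end{itemize}
So it has at most one cycle, and that cycle is odd.

The survivors are marked and attached as leaves below the lowest member of $S$, with $S_c=S$. The conditions on the forest still hold. No sign between $S$ and the active vertices outside $J\cup S$ has changed, and the number of active vertices has dropped.

The original members of $J\cup S$, the spare vertices, and the sums made in this step form a board of bounded size for the graph $H[J\cup S]$. A legal reply on the full board restricts to a legal reply on this one. If this small board is not honest, Theorem~\ref{thm:honest} leaves White without a reply after a bounded number of sums, since there are only finitely many such boards. Otherwise Black goes on to the next piece. In all, $O(n)$ sums are used.

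\emph{Lifting matrices.} Suppose every small board was honest. Call a real symmetric matrix on the active vertices \emph{faithful} if its off-diagonal signs are given by $s$ and its diagonal is zero at the marked vertices. Let $A'$ be faithful after some step. We will find a matrix $A$, faithful before the step, whose inertia is that of $A'$ together with the signs of the loops retired in the step. As before, this shows that $G$ is settled.

Let $P$ be a matrix on $J\cup S$ showing that the small board is honest. The vectors of the retired, discarded and surviving members of $J$ form a basis of $\R^J$. The final vector of each $a\in S$ is a positive multiple of the standard basis vector $\ve_a$, plus a vector in $\R^J$. In this basis $P$ becomes $\Delta\oplus P'$. Here $\Delta$ is diagonal and records the retired and discarded vertices, and $P'$ is indexed by $J'\cup S$ and has the new signs.

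Consider the equations
\[
\log d_x+\log d_y=\log(A'_{xy}/P'_{xy}),
\]
one for each edge $xy$ on $J'\cup S$. They have a solution, because the unsigned incidence vectors of the edges are independent in a graph with at most one cycle, that cycle being odd. Multiplying the basis vectors by the positive numbers $d_x$, we may assume that $P'$ agrees with $A'$ off the diagonal. Both diagonals vanish on $J'$.

Next rescale the coordinates of $P$ in $S$ by positive numbers, so that the basis vector of each $a\in S$ lies in $\ve_a+\R^J$. Changing the diagonal of $P$ on $S$ now changes $\Delta\oplus P'$ only in the corresponding diagonal entries, and by the same amounts. So we may assume $P'=A'[J'\cup S]$.

Let $A$ agree with $P$ on $J\cup S$, be zero between $J$ and the vertices outside $J\cup S$, and agree with $A'$ in all other entries. Then $A$ is faithful. The same change of basis, extended by the identity, takes $A$ to $\Delta\oplus A'$.
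\end{proof}

The strategies in Theorems~\ref{thm:tw2} and~\ref{thm:tw3} settle $G$, so by Corollary~\ref{cor:inertia} they also decide every point of the inertia set. We have not estimated the constant $C$. For general graphs we do not know whether $k(n)$ in Theorem~\ref{thm:main} can be taken to be a polynomial in $n$.

\end{document}
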